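\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\title{A Comparison Proof of Asymptotic Stability for a Hyperbolic
Free Boundary Problem Modeling Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radially symmetric model of Pettet et al.\ for a tumor made of
proliferating and quiescent cells. Cui ({\em SIAM J. Math. Anal.}, 2008) proved
that its stationary solution is locally exponentially stable in a weighted $C^1$
norm. We give a short elementary proof of this theorem. Each cell is located by
the volume of tissue lying outside it, and in this coordinate the solution stays
between two dilated copies of the stationary solution. Neither semigroup theory
nor the linear stability theorem of Chen, Cui and Friedman is needed. The same
argument shows that the stationary solution is globally asymptotically stable.

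\medskip
{\bf Keywords and phrases}: Free boundary problem; tumor growth; comparison
argument; characteristics; asymptotic stability.

\medskip
{\bf AMS subject classification}: 35R35, 35B35, 35B51, 92C50.
\end{abstract}

\section{Introduction}

Free boundary models of tumor growth go back to Greenspan \cite{Green}. A basic
question about such a model is whether the tumor approaches a dormant state. For
the simplest radial models with one kind of cell, the dynamics reduces to an
equation for the radius and is well understood, cf.\ \cite{FriRei}. With two
kinds of cells, the composition of the tissue is carried by a velocity which
depends nonlocally on that composition, and the question becomes harder.

This paper concerns the following two-species model, due to Pettet et al.\
\cite{Pettet}. The tumor occupies the ball $\Omega(t)\subset{\mathbb R}^3$ of
radius $R(t)$ centered at the origin, and for $t\ge0$
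\begin{gather}
\nabla^2C=F(C)\quad\mbox{in }\Omega(t),\qquad
C=C_0\quad\mbox{on }\partial\Omega(t),\tag{1.1}\\
P_t+\nabla\cdot(\vec uP)=[K_B(C)-K_Q(C)]P+K_P(C)Q
\quad\mbox{in }\Omega(t),\tag{1.2}\\
Q_t+\nabla\cdot(\vec uQ)=K_Q(C)P-[K_D(C)+K_P(C)]Q
\quad\mbox{in }\Omega(t),\tag{1.3}\\
P+Q=N\quad\mbox{in }\Omega(t),\qquad
\frac{dR}{dt}=\vec u\cdot\vec\nu\quad\mbox{on }\partial\Omega(t).\tag{1.4}
\end{gather}
The unknowns are the radius $R$, the nutrient concentration $C$, the densities
$P$ and $Q$ of proliferating and quiescent cells, and the velocity $\vec u$. All
fields are radially symmetric, $C_0$ and $N$ are positive constants, and
$\vec\nu$ is the outer unit normal. As in \cite{Cui1}, the five rate functions
are analytic on $[0,C_0]$ and satisfy there
\begin{equation}
\begin{gathered}
F',\,K_B',\,K_P'>0,\qquad K_D',\,K_Q'<0,\qquad K_B'+K_D'>0,\\
F(0)=K_B(0)=K_P(0)=0,\qquad K_D(C_0)=K_Q(C_0)=0.
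\end{gathered}\tag{1.5}
\end{equation}
We always assume that $R(0)>0$ and that the initial densities are continuous,
nonnegative and of sum $N$.

Cui and Friedman proved global well-posedness in \cite{CuiFri1}. In
\cite[Theorem 2.1]{CuiFri2} they showed that under the above assumptions there
is a unique stationary solution $(C_*,P_*,Q_*,\vec u_*,R_*)$, and that
\begin{equation}
P_*\in C[0,R_*]\cap C^1(0,R_*],\qquad 0<P_*\le N,\qquad P_*'\ge0.\tag{1.6}
\end{equation}
This statement about the stationary solution is the only result on the model
that we take from the literature. Chen, Cui and Friedman \cite{CCF} proved
linear stability. They also showed that $R(t)\to R_*$ provided
$\int_T^{T+1}|R'(t)|\,dt\to0$. Nonlinear local stability was obtained by Cui
\cite{Cui1}, who combined the linear estimate of \cite{CCF} with evolution
systems, a family of similarity transformations and two nested fixed point
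arguments. That method was extended in \cite{Cui2} to a parabolic nutrient
equation.

To state Cui's theorem, put
$$
\|\varphi\|_V=\max_{0\le r\le1}|\varphi(r)|+\sup_{0<r<1}r(1-r)|\varphi'(r)|
\quad\mbox{for }\varphi\in C[0,1]\cap C^1(0,1),
$$
with $\|\varphi\|_V=\infty$ for other $\varphi$, and
$$
{\mathcal E}(t)=\|P(\cdot\,R(t),t)-P_*(\cdot\,R_*)\|_V
+\|Q(\cdot\,R(t),t)-Q_*(\cdot\,R_*)\|_V+|R(t)-R_*|.
$$

{\bf Theorem 1.1} (\cite[Theorem 1.1]{Cui1})\ \ {\em Under the above assumptions
there are positive constants $\mu$, $\eps_0$ and $K$ with the following
property. If a solution of $(1.1)$--$(1.4)$ satisfies
${\mathcal E}(0)<\eps\le\eps_0$, then
$$
{\mathcal E}(t)<K\eps e^{-\mu t}\quad\mbox{for all }t\ge0.
$$}

Our purpose is to give a simple proof of this theorem. With a few more lines,
the proof also gives the global stability conjectured in the introduction of
\cite{Cui1}, of which we know no earlier proof.
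\medskip

{\bf Theorem 1.2}\ \ {\em With the same $\mu$, every solution with
${\mathcal E}(0)<\infty$ satisfies
$\sup_{t\ge0}e^{\mu t}{\mathcal E}(t)<\infty$.}
\medskip

The idea is to measure the depth of a cell by the volume of tissue outside it.
In this coordinate all couplings in the model have the same sign. More
proliferating cells in the outer layers make the tumor grow faster, and they
push tissue rich in proliferating cells to greater depth. A larger tumor, in
turn, has {\em more} nutrient at a given depth, because the same volume forms a
thinner shell. One can therefore compare the nonlinear solution directly with
barriers, and dilations of the stationary solution serve as barriers.

Several ingredients have precedents. Barriers made from a steady profile with
exponentially relaxing parameters are familiar from Fife and McLeod \cite{FM}.
For the linearized model, an estimate which degenerates at the center was proved
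in \cite{CCF}, and a change of unknown leading to positive semigroups is used in
\cite{Cui3}. Our Lemma 4.1 is a nonlinear relative of these arguments. Two
devices in Section 5 are adapted from \cite[Section 6]{Cui1}: localizing near
the center, where the nonlocal term is small, and weighting the derivative by
the stationary velocity.

Section 2 introduces the volume coordinate, and Section 3 contains elementary
facts about the nutrient and the stationary solution. The comparison argument is
in Section 4. In Section 5 we turn it into decay estimates, and in Section 6 we
prove the two theorems. From Section 3 on, $C$ denotes a positive constant which
may change from line to line.

\section{Reduction of the problem}

Rescale length so that $R_*=1$, and put $c=C/C_0$, $p=P/N$. We keep the names of
the rescaled rate functions, which satisfy (1.5) with $C_0=1$, and write
$K_M=K_B+K_D$. Equations (1.2)--(1.4) give $\nabla\cdot\vec u=g(c,p)$ and
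$p_t+\vec u\cdot\nabla p=f(c,p)$, where
\begin{align*}
f(c,p)&=K_P(c)(1-p)-K_Q(c)p+K_M(c)p(1-p),\\
g(c,p)&=K_B(c)p-K_D(c)(1-p).
\end{align*}
By (1.5) there is $k_1>0$ such that
\begin{equation}
f_c\ge k_1,\qquad g_c\ge k_1,\qquad 0<g_p=K_M(c)\le K_M(1)
\quad\mbox{on }[0,1]^2.\tag{2.1}
\end{equation}

For a point at distance $rR(t)$ from the center we set
$$
x=1-r^3,\qquad z(t)=3\log R(t).
$$
Thus $x=0$ is the surface and $x=1$ is the center. Up to the factor $4\pi/3$,
the tumor has volume $e^z$, and $xe^z$ is the volume outside the point. The
nutrient is $c=c(x,z)=m(r,z)$, where
\begin{equation}
m_{rr}+\frac2rm_r=e^{2z/3}F(m),\qquad m_r(0,z)=0,\qquad m(1,z)=1.\tag{2.2}
\end{equation}
Since $F(0)=0$ and $F'>0$, this problem has a unique solution between the
subsolution $0$ and the supersolution $1$. It is positive by the strong maximum
principle, and smooth on $[0,1]\times{\mathbb R}$ by the implicit function
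theorem.

Regard $p$ as a function of $(x,t)$, and let $D$ be the derivative along the
paths of the cells, that is, along the characteristics. The volume of a material
shell grows at a rate equal to the integral of $\nabla\cdot\vec u$ over it.
Hence the problem becomes
\begin{equation}
Dp=f(c,p),\qquad D(xe^z)=e^z\int_0^xg(c,p)\,dx',\qquad
\frac{dz}{dt}=\int_0^1g(c,p)\,dx'.\tag{2.3}
\end{equation}
Here $D=\partial_t+w\partial_x$, with
\begin{equation}
w(x,t)=\int_0^xg(c,p)\,dx'-x\int_0^1g(c,p)\,dx'.\tag{2.4}
\end{equation}
By a solution we mean a pair with $p$ continuous and $z\in C^1$ which satisfies
(2.3) along characteristics. This includes the solutions of \cite{Cui1}.

Since $w_x$ is continuous and $w$ vanishes at $x=0,1$, the characteristic
$X(a,t)$ issuing from $a$ defines a $C^1$ diffeomorphism $X(\cdot,t)$ of $[0,1]$
which fixes both endpoints. Since $f(c,0)\ge0\ge f(c,1)$, we have $0\le p\le1$
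for all time. If $p(\cdot,0)\in C^1(0,1)$, we may differentiate the ordinary
differential equations for $X$ and $\Pi(a,t)=p(X(a,t),t)$ with respect to $a$.
We find that $p(\cdot,t)\in C^1(0,1)$ and that $p_x=\Pi_a/X_a$ satisfies
\begin{equation}
Dp_x=[f_p(c,p)-w_x]p_x+f_c(c,p)c_x\quad\mbox{for }0<x<1.\tag{2.5}
\end{equation}

{\em Remark}.\ \ All our initial data have a unique global solution. Indeed,
with $J=e^zX_a$ the problem reads $\Pi_t=f(c,\Pi)$, $J_t=g(c,\Pi)J$, where
$c=m(r,z)$ and
$$
e^z=\int_0^1J,\qquad
r=(1-a)^{1/3}\Big(\frac{e^{-z}}{1-a}\int_a^1J\Big)^{1/3}.
$$
This is a locally Lipschitz differential equation on
$\{(\Pi,J)\in C[0,1]^2:J>0\}$. Picard's theorem applies, and the bounds
$0\le\Pi\le1$ and $|(\log J)_t|\le\max|g|$ allow continuation for all time.

\section{Some elementary facts}

The first inequality in (3.1) below says that a larger tumor has more nutrient
at a given value of $xe^z$. The others say that it has less at a given value
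of $x$.
\medskip

{\bf Lemma 3.1}\ \ {\em For $0\le x<1$ we have $c_x<0$. On bounded
$z$-intervals, $c$ and $(1-x)c_x$ are bounded and Lipschitz in $z$, uniformly in
$x$. Moreover, there is $k_0>0$ such that
\begin{equation}
xc_x\le c_z\le0\quad\mbox{for all }z,\qquad
c_z\le-k_0x\quad\mbox{for }|z|\le1.\tag{3.1}
\end{equation}}

{\em Proof}:\ \ Integrating (2.2) gives
$$
\frac{m_r}{r}=e^{2z/3}\int_0^1F(m(\theta r,z))\,\theta^2\,d\theta .
$$
So $m_r/r$ is positive on $[0,1]$, and then, by the same formula, nondecreasing
in $r$. The first two assertions follow from $c_x=-m_r/(3r^2)$ and the
smoothness of $m$.

Let $L=\partial_r^2+\frac2r\partial_r-e^{2z/3}F'(m)$. Differentiating (2.2) we
get $Lm_r=2m_r/r^2$ and
$$
Lm_z=\frac13L(rm_r)=\frac23e^{2z/3}F(m)>0,\qquad
L\Big(\frac{m_r}{r^2}\Big)=-\frac4{r^2}\Big(\frac{m_r}r\Big)_r\le0.
$$
As $m_z(1,z)=0$, the maximum principle in the unit ball gives $m_z\le0$. For
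$|z|\le1$, $Lm_z$ has a positive lower bound and $L(1-r^3)$ is bounded. Thus
$L(m_z+k_0(1-r^3))\ge0$ for small $k_0$, and so $m_z\le-k_0(1-r^3)$. Finally,
$$
H=c_z-xc_x=\Big(m_z-\frac{rm_r}3\Big)+\frac{m_r}{3r^2}
$$
satisfies $LH\le0$ for $0<r<1$, vanishes at $r=1$, and tends to $+\infty$ as
$r\to0$. At a negative minimum we would have $LH>0$. Hence $H\ge0$.
$\quad\Box$
\medskip

The stationary solution has $z=0$ and $c_*(x)=c(x,0)$. By (1.6) and (2.3),
\begin{gather}
p_*\in C[0,1]\cap C^1[0,1),\qquad 0<p_*\le1,\qquad p_*'\le0,\tag{3.2}\\
w_*p_*'=f(c_*,p_*),\qquad w_*(x)=\int_0^xg(c_*,p_*)\,dx',\qquad w_*(1)=0.
\tag{3.3}
\end{gather}
Put $\alpha=K_P(c_*(1))=\min K_P(c_*)>0$. The facts in the next lemma are known
(cf.\ \cite{CCF,Cui1,CuiFri2}), and we include their short proofs.
\medskip

{\bf Lemma 3.2}\ \ {\em The stationary solution has the following properties:

$(1)$ $C^{-1}x(1-x)\le w_*(x)\le Cx(1-x)$.

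$(2)$ $p_*(0)=1$, and $w_*p_*'$ is bounded and tends to $0$ as $x\to1$.

$(3)$ $f_p(c_*,p_*)\le-\alpha$.}
\medskip

{\em Proof}:\ \ (1) By (2.1), $w_*'=g(c_*,p_*)$ is strictly decreasing. So $w_*$
is a strictly concave $C^1$ function on $[0,1]$ which vanishes at both ends.

(2) At $x=0$, (3.3) reads $0=(1-p_*)(K_P(1)+K_M(1)p_*)$, so $p_*(0)=1$. By
(3.3), $w_*p_*'$ extends continuously to $x=1$. If its value there were not
zero, then by (1) $p_*$ would be unbounded.

(3) We have $pf_p=f-K_P-K_Mp^2$, while $f(c_*,p_*)=w_*p_*'\le0$ and $0<p_*\le1$.
$\quad\Box$
\medskip

We shall compare $p$ with $p_*$ through their quotient.
\medskip

{\bf Lemma 3.3}\ \ {\em Along a characteristic, let $\xi$ be a $C^1$ function of
$t$ with values in $[0,1)$, and let $\psi=p/p_*(\xi)-1$. Then, with all starred
functions evaluated at $\xi$,
\begin{equation}
p_*\,(D\psi+A\psi)=f(c,p)-f(c_*,p)+\frac{p\,|p_*'|}{p_*}\,(D\xi-w_*),\tag{3.4}
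\end{equation}
where $A=K_P(c_*)/p_*+K_M(c_*)p\ge\alpha$.}
\medskip

{\em Proof}:\ \ By the chain rule and (3.3),
$$
p_*D\psi=f(c,p)-\frac p{p_*}f(c_*,p_*)-\frac{p\,p_*'}{p_*}(D\xi-w_*).
$$
Now use $p_*'\le0$ and the identity
$f(c_*,p)-\frac p{p_*}f(c_*,p_*)=-[K_P(c_*)+K_M(c_*)pp_*]\psi$, which follows
from the definition of $f$. $\quad\Box$

\section{Comparison with dilated stationary solutions}

Let $k=k_0k_1$. We fix $\mu>0$ so small that, with $\beta=(1+K_M(1))\mu$,
\begin{equation}
\mu\le\frac\alpha4,\qquad\beta\le\frac k4,\qquad
\beta\max_{[0,1/2]}\frac{|p_*'|}{p_*}\le k.\tag{4.1}
\end{equation}
Given a real number $\sigma_0\ne0$, define $\sigma(t)$ and $h(t)$ by
$$
\sinh\sigma=e^{-\mu t}\sinh\sigma_0,\qquad h=\tanh\sigma .
$$
Both have the sign of $\sigma_0$, and
$$
\sigma'=-\mu h,\qquad e^{-\mu t}|h(0)|\le|h(t)|\le\min\{|\sigma(t)|,1\}.
$$
We compare a solution $(p,z)$ with the stationary tumor dilated to volume
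$e^\sigma$, at points which have the same volume outside them. Accordingly, let
$$
\xi=xe^{z-\sigma},\qquad I(t)=\{x\in[0,1]:\xi\le1\},\qquad
\psi=\frac{p(x,t)}{p_*(\xi)}-1\quad\mbox{for }x\in I(t),
$$
and consider the condition
\begin{equation}
\frac{z-\sigma}h<0,\qquad \max_{I(t)}\frac\psi h<\mu.\tag{4.2}
\end{equation}
For $\sigma_0>0$ it says that $z<\sigma$ and $p<(1+\mu h)p_*(\xi)$. For
$\sigma_0<0$ it says that the reverse inequalities hold. Dividing by $h$ lets us
treat both cases together.
\medskip

{\bf Lemma 4.1}\ \ {\em If $(4.2)$ holds at $t=0$, then it holds for all
$t\ge0$.}
\medskip

{\em Proof}:\ \ The left sides in (4.2) are continuous in $t$. Suppose that
$T>0$ is the first time at which (4.2) fails. Then (4.2) holds on $[0,T]$ with
non-strict inequalities.

{\em Step 1}:\ \ Let $t\le T$ and $x\in I(t)$, and evaluate starred functions at
$\xi$. Since $c_z-xc_x\ge0$, the function $\tau\mapsto c(xe^{z-\tau},\tau)$ is
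nondecreasing on the interval between $z$ and $\sigma$. Together with the rest
of (3.1), this gives
$$
\frac{c(x,z)-c_*(\xi)}h\le\frac{c(\xi,\sigma)-c(\xi,0)}h\le-k_0\xi .
$$
Hence, by (2.1) and $(p-p_*)/h=p_*\psi/h\le\mu$,
\begin{equation}
\frac{f(c,p)-f(c_*,p)}h\le-k\xi,\qquad
\frac{g(c,p)-g(c_*,p_*)}h\le-k\xi+K_M(1)\mu.\tag{4.3}
\end{equation}
By (2.3) we have $D\xi=e^{z-\sigma}\int_0^xg(c,p)\,dx'+\mu h\xi$. Substituting
$\xi'=x'e^{z-\sigma}$ in the integral and using (3.3) and (4.3), we obtain
\begin{equation}
\frac{D\xi-w_*(\xi)}h\le\xi\Big(\beta-\frac{k\xi}2\Big).\tag{4.4}
\end{equation}
In particular,
\begin{equation}
\frac{D\xi}h<0\quad\mbox{wherever }\xi=1.\tag{4.5}
\end{equation}
Now divide (3.4) by $h$. The difference of the values of $f$ contributes at most
$-k\xi$. By (4.1) and (4.4), the last term contributes at most $0$ if
$\xi\ge1/2$, and at most $\beta\xi|p_*'|/p_*\le k\xi$ if $\xi\le1/2$. Therefore
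\begin{equation}
\frac{D\psi+A\psi}h\le0\quad\mbox{wherever }\xi<1.\tag{4.6}
\end{equation}

{\em Step 2}:\ \ We show that (4.2) holds at time $T$. On the characteristic
$x=1$ we have $\xi=e^{z-\sigma}$, so $(\xi-1)/h<0$ there for $t<T$. If $\xi=1$
at time $T$, then $D\xi/h\ge0$ at that time, contrary to (4.5). Thus the first
inequality in (4.2) holds at $T$.

Next take any characteristic which lies in $I(T)$ at time $T$. Along it, $\xi<1$
for all $t<T$. For $h>0$ this follows from $z<\sigma$. For $h<0$ it follows from
(4.5), since once $\xi\ge1$ we have $\xi>1$ at all later times up to $T$. We may
therefore integrate (4.6) along this characteristic. With
$\iota={\rm sign}\,h$, we get
$$
\iota\psi(T)\le e^{-\int_0^TA\,dt}\,\iota\psi(0)
<\mu e^{-\alpha T}|h(0)|\le\mu|h(T)|.
$$
So the second inequality in (4.2) also holds at $T$, a contradiction.
$\quad\Box$

\section{Decay estimates}

In this section starred functions are evaluated at $x$. We put
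$$
d(t)=\|p(\cdot,t)-p_*\|_\infty+|z(t)|,\qquad
d_1(t)=\sup_{0<x<1}x(1-x)|p_x-p_*'|,\qquad \phi=\frac p{p_*}-1.
$$
Note that $|p-p_*|\le|\phi|\le|p-p_*|/p_*(1)$. We fix $M>0$ and allow the
constants to depend on $M$, but not on the solution. For $|z|\le M$ and $0<x<1$
we have
\begin{equation}
|c-c_*|+w_*|c_x-c_*'|\le C|z|,\qquad
|w_x-w_*'|+\Big|\frac w{w_*}-1\Big|\le Cd.\tag{5.1}
\end{equation}
The first estimate follows from Lemmas 3.1 and 3.2(1). For the second, note that
$w_x-w_*'=G-\int_0^1G\,dx$ with $G=g(c,p)-g(c_*,p_*)=O(d)$. As $w-w_*$ vanishes
at both endpoints, we get $|w-w_*|\le Cd\,x(1-x)\le Cd\,w_*$.

Lemma 4.1 controls $p-p_*$ away from the center. Near the center $p_*'$ may be
unbounded, and we use instead the smallness of $w_*p_*'$.
\medskip

{\bf Lemma 5.1}\ \ {\em Let $0<s\le M$, and suppose that $(4.2)$ holds at $t=0$
both for $\sigma_0=s$ and for $\sigma_0=-s$. Then
$d(t)\le C(s+d(0))e^{-\mu t}$ for $t\ge0$.}
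\medskip

{\em Proof}:\ \ Let $\sigma$ correspond to $\sigma_0=s$, so that $-\sigma$
corresponds to $-s$. Lemma 4.1 and (3.2) give $|z|<\sigma\le Cse^{-\mu t}$ and
\begin{equation}
p_*(xe^{2\sigma})-\mu\sigma\le p(x,t)\le p_*(xe^{-2\sigma})+\mu\sigma
\quad\mbox{if }xe^{2\sigma}\le1.\tag{5.2}
\end{equation}
In particular $|z|\le M$. Lemma 3.3 with $\xi=x$, together with (5.1), gives
$$
|D\phi+A\phi|\le C|z|+C|w_*p_*'|\,(\|\phi\|_\infty+|z|).
$$
By Lemma 3.2(2) we can therefore fix $\delta\in(0,1)$, independent of the
solution, such that
\begin{equation}
|D\phi+A\phi|\le Cse^{-\mu t}+\frac\alpha2\|\phi(\cdot,t)\|_\infty
\quad\mbox{for }1-\delta\le x<1.\tag{5.3}
\end{equation}
On the rest of the interval we have
\begin{equation}
|\phi|\le C\sigma\le Cse^{-\mu t}\quad\mbox{for }0\le x\le1-\delta.\tag{5.4}
\end{equation}
Indeed, if $\sigma\le\delta/4$ this follows from (5.2), because
$xe^{2\sigma}\le e^{-\delta/2}$ and $p_*$ is Lipschitz on $[0,e^{-\delta/2}]$.
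If $\sigma>\delta/4$ it follows from $|\phi|\le1/p_*(1)$.

For $T>0$ let $\Gamma=\max_{0\le t\le T}e^{\mu t}\|\phi(\cdot,t)\|_\infty$.
Given $t\le T$ and $1-\delta<x<1$, follow the characteristic through $(x,t)$
backward until it first meets $x=1-\delta$ or the initial line, say at time
$t_0$. At that point $e^{\mu t_0}|\phi|\le C(s+d(0))$. Integrating (5.3) and
using $A\ge\alpha\ge4\mu$, we get
\begin{align*}
e^{\mu t}|\phi(x,t)|&\le C(s+d(0))+\int_{t_0}^te^{-(\alpha-\mu)(t-\tau)}
\Big(Cs+\frac\alpha2\Gamma\Big)d\tau\\
&\le C(s+d(0))+\frac23\Gamma .
\end{align*}
The final bound also holds for $x\le1-\delta$ by (5.4), and for $x=1$ by
continuity. Hence $\Gamma\le3C(s+d(0))$ for every $T$. $\quad\Box$
\medskip

{\bf Lemma 5.2}\ \ {\em Suppose that $p(\cdot,0)\in C^1(0,1)$, and that
$d(t)\le\eta e^{-\mu t}$ for all $t\ge0$, where $\eta\le M$. Then
$d_1(t)\le C(\eta+d_1(0))e^{-\mu t}$ for $t\ge0$.}
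\medskip

{\em Proof}:\ \ For $0<x<1$ let $E=w_*p_x-f(c_*,p)$. By (3.3),
\begin{equation}
|E-w_*(p_x-p_*')|\le Cd.\tag{5.5}
\end{equation}
Put $b=f_p(c,p)+w_*'w/w_*-w_x$. By (2.5) we have
$D(w_*p_x)=b\,w_*p_x+f_c(c,p)w_*c_x$, so that
$$
DE=bE+\big[bf(c_*,p)-f_p(c_*,p)f(c,p)\big]
+\big[f_c(c,p)w_*c_x-f_c(c_*,p)wc_*'\big].
$$
By (5.1), $b=f_p(c_*,p_*)+O(d)$. By (5.1) and the boundedness of $w_*c_*'$, both
brackets are $O(d)$. Lemma 3.2(3) gives $b\le-\alpha+Cd$, and
$\int_0^\infty d(t)\,dt\le M/\mu$. Integration along characteristics now yields
$$
\sup_x|E(x,t)|\le Ce^{-\alpha t}\sup_x|E(x,0)|
+C\eta\int_0^te^{-\alpha(t-\tau)}e^{-\mu\tau}\,d\tau .
$$
Since $\mu<\alpha$, the assertion follows from (5.5) and Lemma 3.2(1).
$\quad\Box$

\section{The proofs of Theorems 1.1 and 1.2}

We have $Q=N-P$, $R=e^{z/3}$ and
$$
r(1-r)\,\partial_r=-\frac3{1+r+r^2}\,x(1-x)\,\partial_x .
$$
Hence ${\mathcal E}$ and $d+d_1$ are comparable as long as $z$ stays in a
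bounded interval. It remains to verify (4.2) at an initial time.
\medskip

{\em Proof of Theorem 1.1}:\ \ Let ${\mathcal E}(0)<\eps\le\eps_0$. For small
$\eps_0$ we have $d(0)+d_1(0)\le C\eps$. Put $s=B\eps$, where $B$ is a large
constant and $\eps_0\le1/B$. Then $|z(0)|<s\le1$, so the first inequality in
(4.2) holds at $t=0$ for $\sigma_0=\pm s$.

For $\sigma_0=s$ we have $\xi\le x$, and hence $\psi\le\phi$ by (3.2). For
$\sigma_0=-s$ we have $\xi\ge x$, and hence $\psi\ge\phi$. Since
$\tanh s\ge s/2$, in both cases
$$
\frac\psi h\le\frac\phi h\le\frac{2d(0)}{p_*(1)s}\le\frac CB<\mu
\quad\mbox{on }I(0),
$$
provided $B$ is large enough. Lemma 5.1 gives $d(t)\le C\eps e^{-\mu t}$, and
Lemma 5.2 then gives $d_1(t)\le C\eps e^{-\mu t}$. This proves the theorem.
$\quad\Box$
\medskip

{\em Proof of Theorem 1.2}:\ \ On the characteristic $x=0$ we have
$Dp=f(1,p)\ge K_P(1)(1-p)$. So $1-p(0,t_1)<\mu/2$ for some $t_1\ge0$. Take $t_1$
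as the initial time in Section 4.

As $\sigma_0\to+\infty$, we have $h\to1$ and $\xi\to0$ uniformly in $x$, so that
$\psi\le1/p_*(\xi)-1\to0$ by Lemma 3.2(2). As $\sigma_0\to-\infty$, we have
$h\to-1$ and the interval $I$ shrinks to $\{0\}$, so that eventually
$-\psi\le1-p<\mu/2$ on $I$. Thus (4.2) holds at the initial time for
$\sigma_0=\pm s$ when $s$ is large.

By Lemma 5.1 with $M=s$, the function $e^{\mu t}d(t)$ is bounded on
$[t_1,\infty)$, and hence on $[0,\infty)$. By Lemma 5.2, with $M$ enlarged if
necessary, so is $e^{\mu t}d_1(t)$. $\quad\Box$

\end{document}
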